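\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\pd}{\partial}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\nv}{\norm{V}}
\newcommand{\dnv}{\,\mathrm{d}\nv}
\newcommand{\dimh}{\dim_{\calH}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\theoremstyle{definition}
\newtheorem*{outline}{Outline of the paper}
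\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[Spectrum and index via normal derivatives]
{Spectrum and index of Allen--Cahn minimal hypersurfaces via normal derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hiesmayr proved that a minimal hypersurface obtained from Allen--Cahn critical
points of bounded index has a singular set of codimension at least seven, and
that its scalar Jacobi operator inherits spectral and index bounds from the
critical points. We give a short proof of this theorem, in all dimensions and
without restrictions on multiplicity or sidedness. The spectral bound is obtained
by differentiating the equation once in the direction normal to the limit
hypersurface and integrating by parts. No curvature varifolds, inner variation
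formulas or induction on the index are needed. Regularity then follows from the
stable theory by two counting arguments.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Almgren, Pitts and Schoen--Simon \cite{Alm65,Pit81,SS81}, there is
a minimal hypersurface in every closed Riemannian manifold $M$ of dimension
$n+1\geq 3$, with singularities of dimension at most $n-7$. One can also find such
a hypersurface by solving the Allen--Cahn equation
\begin{equation}\label{eq:AC}
\Delta u_i=\eps_i^{-2}W'(u_i),
\end{equation}
where $W$ is a double-well potential, and letting $\eps_i\to0$.
Hutchinson and Tonegawa \cite{HT00} showed that bounded solutions with bounded
energy concentrate on a stationary integral varifold $V$. For stable solutions,
Tonegawa \cite{Ton05} proved that $V$ is stable, and Tonegawa and Wickramasekera
\cite{TW12} established its regularity by means of the theory of \cite{Wic14}.
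Guaraco \cite{Gua18} extended the regularity to solutions of bounded Morse index.
Such solutions are supplied by the min-max constructions of \cite{Gua18,GG18},
whose index is at most the number of parameters.

Hiesmayr \cite{Hie18} showed that the index bound survives in the limit.

\begin{cor*}[\cite{Hie18}]
If $V$ comes from the $k$-parameter min-max solutions of
\textup{\cite{Gua18}} $(k=1)$ or \textup{\cite{GG18}}, then
$\dimh\sing V\leq n-7$, and $\reg V$ has Morse index at most $k$ whenever it is
two-sided.
\end{cor*}

Behind this lies a comparison between the Dirichlet eigenvalues $\lambda_p$ of the
scalar Jacobi operator $L_V=\Delta_V+\abs{A}^2+\Ric_M(\nu,\nu)$ and the Dirichlet
eigenvalues $\lambda_p^i$ of $L_i=\Delta-\eps_i^{-2}W''(u_i)$. The purpose of this
note is to give a simpler proof of the full statement.

\begin{thm*}[\cite{Hie18}]
Let $V$ be the limit of a bounded sequence of solutions of \eqref{eq:AC} with
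bounded energy and with index at most $k$. Then $\dimh\sing V\leq n-7$, and
\begin{enumerate}[label=(\roman*),font=\upshape]
\item $\lambda_p(\Omega)\geq\limsup_{i\to\infty}\lambda_p^i(\Omega)$ for every
$p\in\NN$ and every open $\Omega\subset\subset M\setminus\sing V$ that meets
$\reg V$;
\item each two-sided component of $\reg V$ has Morse index at most $k$.
\end{enumerate}
\end{thm*}

The idea is as follows. Let $t$ be a local signed distance from $\reg V$.
Differentiating \eqref{eq:AC} gives
\[
L_i(\pd_tu_i)=q\,\pd_tu_i-Pu_i,
\]
where $q$ equals $\abs{A}^2+\Ric_M(\nu,\nu)$ on $\reg V$, and $P$ is a fixed
operator that involves tangential derivatives only. We test the second variation
of the energy with $\phi\abs{\pd_tu_i}$. After an integration by parts, every term
coming from $P$ is a product of two first derivatives of $u_i$, at least one of
them tangential. These terms vanish in the limit by the definition of varifold
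convergence, and what remains is the Jacobi form of $\phi$.

\begin{rem*}
Two proofs of the spectral bound precede this one. The proof in \cite{Hie18} uses
the test function $\phi\abs{\nabla u_i}$ of Sternberg--Zumbrun \cite{SZ98} and
Tonegawa \cite{Ton05}. It needs weak convergence of the second fundamental forms
of the level sets, obtained from the theory of curvature varifolds, together with
an induction on the index and a capacity argument.

Closer to ours is the proof of Gaspar \cite{Gas20}, which builds on work of Le
\cite{Le11,Le15}. It concerns the Jacobi operator on normal vector fields, which
agrees with $L_V$ in the two-sided case. Gaspar computes the second inner variation
of the energy along an arbitrary vector field $X$ and finds its limit using
equipartition of energy and stationarity. The limit is the second variation of
area plus an error, which he removes by a suitable extension of $X$.

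The test function underlying that argument is $\langle X,\nabla u_i\rangle$, so
ours is that of Le and Gaspar up to an absolute value. The final min-max step is
also theirs. What is new is the direct evaluation in
Proposition~\ref{prop:key}, which takes the place of the inner variation formula,
its limit and the analysis of the error, and does not use equipartition. The
absolute value lets the same computation treat $L_V$ on one-sided components.
Related computations along parallel hypersurfaces, with errors controlled by
pointwise estimates, occur in the study of entire solutions; see for instance
\cite{Hu26}.
\end{rem*}

\begin{rem*}
Besides textbook facts we use three results, from \cite{HT00}, \cite{TW12} and
\cite{Wic14}. They are stated in Section~\ref{sec:statement}, and all three are
also inputs to \cite{Hie18}. The last two concern the stable case and serve only
to bound the singular set. Our reduction to them shortens those of
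\cite{Gua18,Hie18}, but its ingredients are known. The pigeonhole argument is due
to Pitts and was brought to this setting in \cite{Gua18}. The passage from finite
index to stability near a puncture is as in Fischer-Colbrie \cite{FC85}, and the
use of \cite{Wic14} at the puncture follows \cite{Hie18}.
\end{rem*}

\begin{outline}
Section~\ref{sec:statement} fixes notation and states Theorem~A, the precise and
local form of the result. Section~\ref{sec:prelim} contains the computation with
the normal derivative. In Section~\ref{sec:proof} we deduce the spectral and index
bounds, and then the regularity.
\end{outline}

\section{Varifolds, stability and the main theorem}\label{sec:statement}

Throughout, $(M^{n+1},g)$ is a smooth closed Riemannian manifold, $n\geq2$, and
$U\subset M$ is open. Integrals written without a measure are taken with respect
to volume. The potential $W\in C^3(\RR)$ is non-negative and has exactly three
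critical points: non-degenerate minima at $\pm1$, where it vanishes, and a local
maximum between them. A set of negative dimension is understood to be empty.

\subsection{Varifolds: notation}
We refer to \cite{Sim83} for background. Varifolds in $U$ are Radon measures on
the bundle $G_n(U)$ of tangent hyperplanes, and they converge when they do so
against $C_c(G_n(U))$. Let $V$ be a stationary integral varifold with weight $\nv$.
We write $\reg V$ for the set of points near which $\spt\nv$ is a smooth embedded
hypersurface, and $\sing V$ for the rest of $U\cap\spt\nv$. By the constancy
theorem, $\nv=\Theta\calH^n$ on $\reg V$, with a locally constant multiplicity
$\Theta\geq1$. The second fundamental form of $\reg V$ is $A$, and $\nu$ is a unit
normal to $V$, whose sign will never matter.

\subsection{The scalar Jacobi operator and its spectrum}
For compactly supported Lipschitz functions $\phi$ on $\reg V$ put
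\[
B_V(\phi)=\int_{\reg V}\abs{\nabla_V\phi}^2
-\bigl(\abs{A}^2+\Ric_M(\nu,\nu)\bigr)\phi^2\dnv .
\]
Call an open set $\Omega\subset\subset U\setminus\sing V$ \emph{admissible} if it
meets $\reg V$. Then $\Omega\cap\reg V$ is relatively compact in $\reg V$, so that
$-L_V$ has discrete Dirichlet spectrum
$\lambda_1(\Omega)\leq\lambda_2(\Omega)\leq\cdots$ there. Because $\Theta$ is
locally constant, $-L_V$ is the operator associated with $B_V$ in
$L^2(V):=L^2(\nv)$. The min-max principle therefore takes the weighted form used in
\cite{Hie18},
\begin{equation}\label{eq:minmaxV}
\lambda_p(\Omega)=\inf_S\,\max_{\phi\in S\setminus\{0\}}
\frac{B_V(\phi)}{\norm{\phi}_{L^2(V)}^2},
\end{equation}
where $S$ runs over the $p$-dimensional subspaces of $C_c^\infty(\Omega\cap\reg V)$.

The index $\ind B_V$ is the supremum, over admissible $\Omega$, of the number of
negative $\lambda_p(\Omega)$. Every non-empty compact subset of $\reg V$ lies in an
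admissible set. Hence $\ind B_V$ is also the supremum of the dimensions of the
subspaces of $C_c^\infty(\reg V)$ on which $B_V$ is negative definite.

If $X$ is a compactly supported $C^1$ normal field on $\reg V$, then locally
$X=\phi\nu$, and $\abs{\nabla^\perp X}=\abs{\nabla_V\phi}=\abs{\nabla_V\abs{X}}$
almost everywhere. The second variation formula for area thus reads
\begin{equation}\label{eq:secondvar}
\delta^2V(X)=B_V(\abs{X}).
\end{equation}
We say that $V$ is \emph{stable} in an open set if $\delta^2V(X)\geq0$ for all such
$X$ supported in that set.

\subsection{Statement of the main theorem}
Let $\eps_i\to0$ be positive numbers and let $u_i\in C^3(U)$. Write
\[
Q_i(f)=\int_U\abs{\nabla f}^2+\eps_i^{-2}W''(u_i)f^2 ,
\]
which is $\eps_i^{-1}$ times the second variation of the energy
$E_{\eps_i}(u)=\int_U\frac{\eps_i}{2}\abs{\nabla u}^2+\eps_i^{-1}W(u)$ at $u_i$.
The hypotheses are these.
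\begin{enumerate}[label=(\Alph*)]
\item Each $u_i$ solves \eqref{eq:AC} in $U$.
\item The numbers $\norm{u_i}_{L^\infty(U)}$ and $E_{\eps_i}(u_i)$ are bounded
independently of $i$.
\item There is an integer $k\geq0$ such that no $Q_i$ is negative definite on a
$(k+1)$-dimensional subspace of $C_c^1(U)$.
\end{enumerate}
We call $u_i$ \emph{stable} in an open set $U'\subset U$ if $Q_i\geq0$ on
$C_c^1(U')$. The Dirichlet eigenvalues of $-L_i$ in $\Omega$ are
\begin{equation}\label{eq:minmaxi}
\lambda_p^i(\Omega)=\inf_S\,\max_{f\in S\setminus\{0\}}
\frac{Q_i(f)}{\norm{f}_{L^2}^2},
\end{equation}
where now $S$ runs over the $p$-dimensional subspaces of $H_0^1(\Omega)$.

Set $\sigma=\int_{-1}^1\sqrt{W/2}$ and $c_i=\eps_i/(2\sigma)$. The varifold of
$u_i$ is given by
\begin{equation}\label{eq:Vi}
V^i(\psi)=c_i\int_{\{\nabla u_i\neq0\}}
\psi\bigl(x,\nabla u_i(x)^\perp\bigr)\abs{\nabla u_i}^2,
\qquad\psi\in C_c(G_n(U)).
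\end{equation}

Here are the results we quote. The first two are local statements, proved
originally in Euclidean domains; for Riemannian metrics see
\cite[Appendix~B]{Gua18}.

\begin{thm}[{\cite[Theorem~1]{HT00}}]\label{thm:HT}
Under \textup{(A)} and \textup{(B)}, a subsequence of $(V^i)$ converges, and the
limit of any convergent subsequence is a stationary integral varifold.
\end{thm}

\begin{thm}[{\cite[Theorem~2.1]{TW12}}]\label{thm:TW}
Assume \textup{(A)}, \textup{(B)} and $V^i\rightharpoonup V$. If all $u_i$ are
stable in an open ball $B\subset U$, then $\dimh(B\cap\sing V)\leq n-7$. In
particular $\calH^{n-1}(B\cap\sing V)=0$.
\end{thm}

\begin{thm}[{\cite[Section~1, Corollary~2]{Wic14}}]\label{thm:Wic}
Let $V$ be a stationary integral $n$-varifold in a smooth Riemannian manifold of
dimension $n+1$. If $V$ is stable and $\calH^{n-1}(\sing V)=0$, then
$\dimh\sing V\leq n-7$.
\end{thm}

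We can now state the main theorem of \cite{Hie18}.

\begin{thmA}
Assume \textup{(A)}, \textup{(B)}, \textup{(C)} and $V^i\rightharpoonup V$. Then
$\dimh\sing V\leq n-7$, and
\begin{enumerate}[label=(\roman*),font=\upshape]
\item $\lambda_p(\Omega)\geq\limsup_{i\to\infty}\lambda_p^i(\Omega)$ for every
admissible $\Omega$ and every $p\in\NN$;
\item $\ind B_V\leq k$.
\end{enumerate}
\end{thmA}

On a two-sided union of components of $\reg V$, the second variation of $\calH^n$
along $\phi\nu$ is $B_V(\Theta^{-1/2}\phi)$. So (ii) has the following consequence,
which together with Theorem~A gives both statements of the introduction.

\begin{corB}
Every two-sided union of components of $\reg V$ has Morse index at most $k$ for the
area functional.
\end{corB}

\section{Preliminary results}\label{sec:prelim}

In this section we assume only (A), (B) and $V^i\rightharpoonup V$. By
Theorem~\ref{thm:HT}, $V$ is stationary and integral.

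\subsection{Fermi coordinates and varifold convergence}\label{sec:fermi}
Let $\Omega$ be admissible and let $\Sigma\subset\subset\Omega\cap\reg V$ be open
in $\reg V$. Near the compact set $\overline\Sigma$, the support of $\nv$ is an
embedded hypersurface. So for small $\tau>0$ the exponential map takes the normal
vectors to $\Sigma$ of length less than $\tau$ diffeomorphically onto an open set
$T\subset\Omega$ with $T\cap\spt\nv=\Sigma$.

We cover $T$ by Fermi charts $(y^1,\dots,y^n,t)$, in which $t$ is a signed distance
from $\Sigma$. On overlaps $t$ is determined up to sign. The indices $j,l$ range
over $1,\dots,n$ and refer to the tangential variables $y$; repeated indices are
summed. In each chart the metric is $\mathrm{d}t^2+g_t$, the volume element is
$J\,\mathrm{d}y\,\mathrm{d}t$ with $J=\sqrt{\det g_t}$, and
\begin{equation}\label{eq:laplace}
\Delta=\pd_t^2+h\,\pd_t+\Delta_t .
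\end{equation}
Here $\Delta_t$ is the Laplacian of $g_t$, and $h=\pd_t\log J$ is the mean
curvature of the level sets of $t$. The function $q=-\pd_th$ is unchanged when $t$
is replaced by $-t$, so it is smooth on all of $T$. By the traced Riccati equation,
\begin{equation}\label{eq:riccati}
q=\abs{A}^2+\Ric_M(\nu,\nu)\qquad\text{on }\Sigma .
\end{equation}
Put $v_i=\pd_tu_i$. This too is defined only up to sign, but $\abs{v_i}$ and
$v_i\nabla v_i$ are defined on all of $T$.

Let $\beta$ be a continuous, compactly supported field of quadratic forms on $TU$.
Its value on the unit normal of a hyperplane defines a function in $C_c(G_n(U))$.
For this function, as noted in \cite[Proposition~2.2]{Gas20}, the convergence of
\eqref{eq:Vi} says that
\[
c_i\int\beta(\nabla u_i)\longrightarrow\int\beta(\nu)\dnv .
\]
Along $\Sigma$ we have $\nu=\pm\pd_t$ and $\langle\nu,\pd_j\rangle=0$. Taking
$\beta=f\langle\,\cdot\,,\pd_t\rangle^2$ gives
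\begin{equation}\label{eq:normal}
c_i\int f\,v_i^2\longrightarrow\int f\dnv\qquad\text{for }f\in C_c(T).
\end{equation}
In the same way, if $f$ is continuous with compact support in a Fermi chart, then
\begin{equation}\label{eq:tangential}
c_i\int f\,\pd_ju_i\,\pd_tu_i\longrightarrow0
\qquad\text{and}\qquad
c_i\int f\,\pd_ju_i\,\pd_lu_i\longrightarrow0 .
\end{equation}

\subsection{Second variation along the normal derivative}

\begin{prop}\label{prop:key}
For every $\phi\in C_c^\infty(T)$,
\[
c_i\,Q_i(\phi\abs{v_i})\longrightarrow
\int\abs{\nabla\phi}^2-q\phi^2\dnv .
\]
\end{prop}

\begin{proof}
We drop the index $i$ from $u_i$, $v_i$ and $\eps_i$. Differentiating the
coefficients of $\Delta_t$ with respect to $t$ produces an operator
\[
P=[\pd_t,\Delta_t]=a^{jl}\pd_j\pd_l+b^j\pd_j ,
\]
whose coefficients $a^{jl}=a^{lj}$ and $b^j$ are smooth and independent of $i$.
By \eqref{eq:laplace} we have $\pd_t\Delta u=\Delta v-qv+Pu$, and by \eqref{eq:AC}
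we have $\pd_t\Delta u=\eps^{-2}W''(u)v$. Hence
\begin{equation}\label{eq:Lv}
L_iv=qv-Pu .
\end{equation}
In particular $vPu=qv^2-vL_iv$ does not depend on the chart.

The function $\phi\abs{v}$ is Lipschitz with compact support in $T$. In each chart
$\abs{\nabla(\phi\abs{v})}=\abs{\nabla(\phi v)}$ almost everywhere, so the product
rule gives
\[
\abs{\nabla(\phi\abs{v})}^2+\eps^{-2}W''(u)\phi^2v^2
=\abs{\nabla\phi}^2v^2-\phi^2\,vL_iv+\Div(\phi^2v\nabla v)
\]
almost everywhere in $T$. Integrating and inserting \eqref{eq:Lv}, we obtain
\begin{equation}\label{eq:identity}
Q_i(\phi\abs{v})=\int\bigl(\abs{\nabla\phi}^2-q\phi^2\bigr)v^2+\int\phi^2\,vPu .
\end{equation}
By \eqref{eq:normal}, $c_i$ times the first integral has the asserted limit.

It remains to show that $c_i\int\phi^2vPu\to0$. By a partition of unity we may
replace $\phi^2$ by a smooth function $\chi$ with compact support in one chart.
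Denoting partial derivatives of $u$ by subscripts, we have
\[
2u_tu_{jl}=\pd_l(u_tu_j)+\pd_j(u_tu_l)-\pd_t(u_ju_l).
\]
An integration by parts therefore yields
\[
\int\chi\,vPu
=\int\Bigl(\chi b^j-\frac{\pd_l(J\chi a^{jl})}{J}\Bigr)u_ju_t
+\int\frac{\pd_t(J\chi a^{jl})}{2J}\,u_ju_l .
\]
The coefficients on the right are independent of $i$. After multiplication by
$c_i$, both integrals tend to zero by \eqref{eq:tangential}.
\end{proof}

\section{Proof of the main theorem (Theorem A)}\label{sec:proof}

\subsection{Spectrum and index of \texorpdfstring{$V$}{V}: proof of (i) and (ii)}
Let $\Omega$ be admissible and let $S\subset C_c^\infty(\Omega\cap\reg V)$ be a
subspace of dimension $p$. Choose $\Sigma$, $\tau$ and $T$ as in
Section~\ref{sec:fermi}, with $\Sigma$ containing the supports of all functions in
$S$. Fix an even function $\eta\in C_c^\infty(-\tau,\tau)$ that equals $1$ near
$0$, and extend each $\phi\in S$ by
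\[
\tilde\phi(y,t)=\eta(t)\phi(y).
\]
Then $\tilde\phi\in C_c^\infty(T)$, and $\nabla\tilde\phi=\nabla_V\phi$ on
$\Sigma$. Define linear maps
\[
F_i\colon S\to H_0^1(\Omega),\qquad F_i\phi=\tilde\phi\,\abs{v_i}.
\]
By \eqref{eq:normal}, Proposition~\ref{prop:key} and \eqref{eq:riccati}, every
$\phi\in S$ satisfies
\[
c_i\norm{F_i\phi}_{L^2}^2\to\norm{\phi}_{L^2(V)}^2
\qquad\text{and}\qquad
c_i\,Q_i(F_i\phi)\to B_V(\phi).
\]
These are quadratic forms on the finite-dimensional space $S$. By polarisation
their matrices in a fixed basis converge, so both limits are uniform on the sphere
$\{\phi\in S:\norm{\phi}_{L^2(V)}=1\}$. In particular $F_i$ is injective for large
$i$, and \eqref{eq:minmaxi} applied to $F_i(S)$ gives
\[
\limsup_{i\to\infty}\lambda_p^i(\Omega)
\leq\lim_{i\to\infty}\,\max_{\phi\in S\setminus\{0\}}
\frac{Q_i(F_i\phi)}{\norm{F_i\phi}_{L^2}^2}
=\max_{\phi\in S\setminus\{0\}}\frac{B_V(\phi)}{\norm{\phi}_{L^2(V)}^2}.
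\]
Taking the infimum over $S$ and using \eqref{eq:minmaxV} proves (i).

Hypothesis (C) implies $\lambda_{k+1}^i(\Omega)\geq0$ for all $i$. By (i),
$\lambda_{k+1}(\Omega)\geq0$ for every admissible $\Omega$, which is (ii).

\begin{rem}
The proof of (i) uses neither (C) nor any information about the size of $\sing V$.
In particular it covers the variant in \cite{Hie18} where (C) is replaced by a
uniform lower bound on one eigenvalue.
\end{rem}

\subsection{Regularity of \texorpdfstring{$V$}{V}: proof of
\texorpdfstring{$\dimh\sing V\leq n-7$}{the dimension bound}}
We check the two hypotheses of Theorem~\ref{thm:Wic} near each singular point.

\begin{claim}\label{claim:null}
$\calH^{n-1}(\sing V)=0$.
\end{claim}

\begin{proof}
Let $Z$ be the set of $x\in U$ such that every ball centred at $x$ meets $\sing V$
in a set of positive $\calH^{n-1}$-measure. Suppose that $Z$ contains $k+1$
points, and surround them by disjoint balls in $U$. Functions with disjoint
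supports are $Q_i$-orthogonal, so by (C) each $u_i$ is stable in at least one of
these balls. Some subsequence is then stable in one fixed ball. Its varifolds still
converge to $V$, and Theorem~\ref{thm:TW} contradicts the definition of $Z$.

Thus $Z$ is finite, and $\calH^{n-1}(Z)=0$ because $n\geq2$. The set
$\sing V\setminus Z$ is covered by countably many balls in each of which $\sing V$
is $\calH^{n-1}$-null.
\end{proof}

\begin{claim}\label{claim:stable}
Every $x\in\sing V$ is the centre of a ball in which $V$ is stable.
\end{claim}

\begin{proof}
Suppose not. By \eqref{eq:secondvar} and smoothing, every ball $B(x,r)\subset U$
then admits a function $\phi\in C_c^\infty(B(x,r)\cap\reg V)$ with $B_V(\phi)<0$.
The support of $\phi$ is a compact subset of $\reg V$, so it misses a smaller ball
around $x$. Repeating the choice in that ball, we find $k+1$ such functions with
disjoint supports. The form $B_V$ is negative definite on their span, contrary to
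(ii).
\end{proof}

By Claim~\ref{claim:null}, Theorem~\ref{thm:Wic} applies in each ball given by
Claim~\ref{claim:stable}. Countably many of these balls cover $\sing V$, so
$\dimh\sing V\leq n-7$. Theorem~A is proved.\qed

\end{document}
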